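\documentclass[10pt,a4paper,abstracton,DIV=12]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathtools}
\usepackage{bbm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbbm{R}}
\newcommand{\C}{\mathbbm{C}}
\newcommand{\id}{\mathbbm{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\uin}{u_{\mathrm{in}}}
\newcommand{\uout}{u_{\mathrm{out}}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}

\begin{document}
\title{Fumi term and finite size energy of one-dimensional free Fermi gases via transfer matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

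\begin{abstract}
We consider non-interacting fermions on $[-L,L]$ with arbitrary self-adjoint boundary conditions and
a fixed Fermi energy. An external potential $V$ shifts their ground-state energy. Otte and Spitzer
expressed the term of order one (the \emph{Fumi term}) and the term of order $1/L$ (the
\emph{finite size energy}) of this shift through scattering data. We give a short proof of both
results. It rests on one elementary estimate, which says how a normalized $2\times2$ transfer matrix
changes when $V$ is cut off. The proof also needs less decay: $V\in L^1(\R)$ suffices for the Fumi
term, and $\int_{|x|>L}|V|\,dx=o(1/L)$ for the finite size energy.
\end{abstract}

\tableofcontents

\section{Introduction\label{introduction}}
A local potential affects the ground state of a large system of free fermions in two ways. The state
becomes nearly orthogonal to the unperturbed one, as Anderson~\cite{Anderson} found in 1967, and its
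energy is shifted. To leading order the shift is an integral over scattering phases, which goes back
to Fumi~\cite{Fumi}. Affleck and Ludwig~\cite{AffleckLudwig} drew attention to the next term, which
decays like the inverse length of the system. In 2018, Otte and Spitzer~\cite{OS} computed both terms
in dimension one for all boundary conditions. In this paper we give a simpler proof of their two main
theorems.

Throughout, $V\in L^1(\R)$ is real-valued. For a function $u$ on $[-L,L]$ put
\begin{equation*}
  \Gamma u\coloneqq A\begin{pmatrix}u(L)\\u(-L)\end{pmatrix}-B\begin{pmatrix}-u'(L)\\u'(-L)\end{pmatrix},
  \qquad AB^*=BA^*,\quad \rank(A\mid B)=2,
\end{equation*}
with fixed $2\times2$ matrices $A$ and $B$. Every self-adjoint boundary condition has the form
$\Gamma u=0$. With this condition, $-d^2/dx^2$ and $-d^2/dx^2+V$ define self-adjoint operators $H_L$
and $H_{V,L}$ on $L^2([-L,L])$ that are bounded from below and have discrete spectrum, see
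e.g.~\cite{Zettl}. We denote their eigenvalues, with multiplicity, by $\lambda_{j,L}$ and $\mu_{j,L}$.
Given a Fermi energy $\nu=k_F^2$, $k_F>0$, and an entire function $f$, the \emph{energy difference} is
\begin{equation*}
  \cE_L(\nu)\coloneqq\sum_{\mu_{j,L}\leq\nu}f(\mu_{j,L})-\sum_{\lambda_{j,L}\leq\nu}f(\lambda_{j,L}).
\end{equation*}
Let $\xi_L(\lambda)\coloneqq\#\{j\mid\lambda_{j,L}\leq\lambda\}-\#\{j\mid\mu_{j,L}\leq\lambda\}$.
Following~\cite[Sec.~5]{OS} we write
\begin{equation}\label{decomposition}
  \cE_L(\nu)=-f(\nu)\xi_L(\nu)+\cE_L^{\text{Fumi}}(\nu)+\cE_L^{\text{FSE}}(\nu),\qquad
  \cE_L^{\text{Fumi}}(\nu)\coloneqq-\frac{1}{2\pi i}\int_{\cC}f'(z)\ln\Delta^{(L)}(z)\,dz .
\end{equation}
Here $\Delta^{(L)}$ is the perturbation determinant on the whole line for the cut-off potential
$V\chi_{[-L,L]}$, and the contour $\cC$ passes through $\nu$ and encloses the spectrum below $\nu$, see
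Section~\ref{pd}. The remainder $\cE_L^{\text{FSE}}(\nu)$ is the finite size energy. We measure the
decay of the potential by
\begin{equation*}
  \tau(R)\coloneqq\int_{|x|>R}|V(x)|\,dx .
\end{equation*}

\begin{theorem}\label{thm_fumi}
Let $V\in L^1(\R)$ and let $\xi$ be the spectral shift function of $-d^2/dx^2+V$ and $-d^2/dx^2$ on
$L^2(\R)$. Then, as $L\to\infty$,
\begin{equation*}
  \cE_L^{\text{Fumi}}(\nu)=\cE^{\text{Fumi}}(\nu)+O(\tau(L)),\qquad
  \cE^{\text{Fumi}}(\nu)\coloneqq\int_{-\infty}^\nu f'(\lambda)\xi(\lambda)\,d\lambda .
\end{equation*}
\end{theorem}

\begin{theorem}\label{thm_fse}
Let $V\in L^1(\R)$ satisfy $\tau(R)=o(1/R)$ as $R\to\infty$. Let $L\to\infty$ in such a way that
$e^{2iL\sqrt\nu}\to e^{i\pi\eta}$, $\eta\in\R$. Then $L\cE_L^{\text{FSE}}(\nu)$ converges to
\begin{equation*}
  \cE^{\text{FSE}}(\nu)\coloneqq\frac{\sqrt\nu}{4\pi}f'(\nu)
  \tr\big[\arccos^2(\re(e^{i\pi\eta}\sigma_xU(k_F)^*S(k_F)))
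         -\arccos^2(\re(e^{i\pi\eta}\sigma_xU(k_F)^*))\big].
\end{equation*}
Here $U(k)\coloneqq(iA-kB)^{-1}(iA+kB)$, $S(k)$ is the scattering matrix at energy $k^2$, see
\eqref{s_matrix}, $\sigma_x=\big(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\big)$, and
$\re W\coloneqq(W+W^*)/2$.
\end{theorem}

These statements contain Theorems~1.1 and~1.2 of~\cite{OS}. There, the first limit is obtained without
a rate and under Birman--Solomyak conditions on $V$ and $x^2V$. The second is obtained for
$x^3V\in L^1(\R)$, whereas our condition already follows from $xV\in L^1(\R)$. (In
\cite[Thm.~1.2]{OS} the phases are printed as $e^{2\pi iL\sqrt\nu}$ and $e^{i\eta}$. We read these as
misprints and use the normalization of \cite[Lemma~5.4]{OS}.) Because of the rate in
Theorem~\ref{thm_fumi}, the hypotheses of Theorem~\ref{thm_fse} also give
\begin{equation*}
  \cE_L(\nu)=-f(\nu)\xi_L(\nu)+\cE^{\text{Fumi}}(\nu)+\frac1L\cE^{\text{FSE}}(\nu)+o\Big(\frac1L\Big).
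\end{equation*}

The dependence of the $1/L$-term on the sequence of lengths was discovered by Gebert~\cite{Gebert}. He
treated $V\geq0$ on the half-line with Dirichlet conditions, using Pr\"ufer variables and the
Euler--Maclaurin formula. In the physics literature, a formula of $\arccos$ type for a ring with a
scatterer was derived with transfer matrices by Gogolin and Prokof'ev~\cite{GogolinProkofev}. On the
level of the leading term, weak convergence of $\xi_L$ to $\xi$ is known for integrable potentials and
all boundary conditions, see \cite{BorovykMakarov,GN1,CINP}.

From~\cite{OS} we keep the idea of integrating the logarithm of a determinant along a contour, the
form of its factorization, and the rescaling at the Fermi energy. We use none of the results of that
paper. Much of the work in~\cite{OS} goes into controlling the determinant and the scattering matrix
$S_L(k)$ of the cut-off potential uniformly in $L$. This involves a limiting absorption principle in
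trace norm, the Faddeev--Deift--Trubowitz formula, a Lieb--Thirring inequality, and bounds on
derivatives of Jost solutions.

Our observation is that all this can be replaced by a comparison of two cut-offs. The matrix $S_L(k)$
may grow exponentially off the real axis, but only the product $e^{2ikL}S_L(k)$ is needed. Moving the
cut-off of $V$ from $L$ to $R\leq L$ changes this product by $O(\tau(R))$, uniformly in $L$. In
Lemma~\ref{cutoff} we read this off from a Dyson series, and we then use it three times.
\begin{itemize}
\item Sending the larger cut-off to infinity gives the Fumi term.
\item The choice $R=L/2$ shows that only the part of the contour within $O(1/L)$ of the Fermi energy
  contributes to the finite size energy.
\item Keeping $R$ fixed shows that $S_L(k)$ is asymptotically constant on that part.
\end{itemize}
Integrating the power series of the logarithm then produces the Fourier series of $\theta^2$, and hence
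$\arccos^2$. This replaces the Riemann--Hilbert argument of~\cite[Lemma~5.6]{OS}. Such an expansion of
a secular determinant is familiar from trace formulae for quantum graphs, see Kottos and
Smilansky~\cite{KottosSmilansky} and \cite{BolteEndres,RueckriemenSmilansky}.

Sections~\ref{energy} and~\ref{scattering} contain the exact formulae and the cut-off estimate. The
theorems are proved in Section~\ref{asymptotics}. Operator theory enters only through the textbook
properties of $\xi$ stated in Section~\ref{pd}, through Mercer's theorem, and through the classical
Jost--Pais formula, which we check in Appendix~\ref{jp}.

\section{Contour integral for the energy difference \texorpdfstring{$\cE_L(\nu)$}{}\label{energy}}
All quantities in the theorems are linear in $f$. We may therefore assume that $f$ is real on $\R$.
Summing $f(\mu)=f(\nu)-\int_\mu^\nu f'(\lambda)\,d\lambda$ over the eigenvalues gives
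\begin{equation}\label{summation}
  \cE_L(\nu)=-f(\nu)\xi_L(\nu)+\int_{-\infty}^\nu f'(\lambda)\xi_L(\lambda)\,d\lambda .
\end{equation}
We turn this integral and its infinite volume analogue into contour integrals.

\subsection{Perturbation determinant \texorpdfstring{$\Delta(z)$}{}\label{pd}}
Let $H\coloneqq-d^2/dx^2$ and $H_V\coloneqq H+V$ on $L^2(\R)$. We recall Kre\u\i{}n's description of the
spectral shift function, see \cite[Ch.~8]{Yafaev} and, for $V\in L^1(\R)$, \cite[Secs.~2 and~4]{GN2}.
The perturbation determinant
\begin{equation*}
  \Delta(z)\coloneqq\det\big(\id-\sqrt{|V|}\,(z-H)^{-1}\sqrt{|V|}\sign V\big),\qquad
  z\in\C\setminus[0,\infty),
\end{equation*}
is holomorphic and tends to $1$ as $z\to-\infty$. Its zeros are the points of $\sigma(H_V)$ in
$(-\infty,0)$. With the branch of $\ln\Delta$ that vanishes at $-\infty$, the spectral shift function
is $\xi(\lambda)=\pi^{-1}\im\ln\Delta(\lambda+i0)$. It vanishes below $\sigma(H_V)$, and
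$h=\ln\Delta$ satisfies
\begin{equation}\label{krein}
  h'(z)=\int_\R\frac{\xi(\lambda)}{(\lambda-z)^2}\,d\lambda,\qquad
  \int_\R\frac{|\xi(\lambda)|}{1+\lambda^2}\,d\lambda<\infty .
\end{equation}
The same holds for the determinant $\Delta^{(L)}$ that belongs to $V\chi_{[-L,L]}$.

Let $\cC$ be a positively oriented, piecewise smooth Jordan curve that is symmetric about $\R$ and
meets $\R$ only at $\nu$ and at a point $-b^2<0$, both times transversally. Let $\cC^+$ be its upper
half. In \eqref{decomposition}, $-b^2$ has to lie below the spectrum. The following lemma shows in
particular that $\cE_L^{\text{Fumi}}(\nu)$ is then independent of $\cC$.

\begin{lemma}\label{contour}
Let $\xi$ be any real function that is bounded near $\nu$ and vanishes below some
$\lambda_0\in(-b^2,0]$. Let $h$ be holomorphic on $\C\setminus[\lambda_0,\infty)$, let \eqref{krein}
hold, and let $h(z)\to0$ as $z\to-\infty$. Then
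\begin{equation*}
  \int_{-\infty}^\nu f'(\lambda)\xi(\lambda)\,d\lambda
  =-\frac{1}{2\pi i}\int_{\cC}f'(z)h(z)\,dz=-\frac1\pi\im\int_{\cC^+}f'(z)h(z)\,dz .
\end{equation*}
\end{lemma}
\begin{proof}
By \eqref{krein},
\begin{equation*}
  h(z)=h(-b^2)+\int_{\lambda_0}^\infty\Big[\frac{1}{\lambda-z}-\frac{1}{\lambda+b^2}\Big]\xi(\lambda)\,d\lambda .
\end{equation*}
The integral over $\cC$ of the modulus of the bracket is $O(\lambda^{-2})$ as $\lambda\to\infty$, is
$O(|\ln|\lambda-\nu||)$ as $\lambda\to\nu$, and is locally bounded elsewhere. Hence Fubini's theorem
and Cauchy's formula give the first equality. Since $h'$ is real on $(-\infty,-b^2]$ and $h$ vanishes
at $-\infty$, the number $h(-b^2)$ is real. Thus $h(\bar z)=\overline{h(z)}$, which gives the second
equality.
\end{proof}

\subsection{Characteristic function \texorpdfstring{$F_{V,L}(z)$}{}\label{cf}}
Let $Y(z)=(y_1,y_2)$ be the row of solutions of $-u''+Vu=zu$ whose initial values $(u(-L),u'(-L))$ are
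$(1,0)$ and $(0,1)$. The entire function
\begin{equation*}
  F_{V,L}(z)\coloneqq\det(\Gamma Y(z))
\end{equation*}
vanishes exactly at the eigenvalues of $H_{V,L}$. The next lemma is well known,
cf.~\cite{GesztesyKirsten}.

\begin{lemma}\label{characteristic}
Any holomorphic branch $h$ of $\ln(F_{V,L}/F_{0,L})$ satisfies \eqref{krein} with $\xi_L$ in place of
$\xi$.
\end{lemma}
\begin{proof}
Let $G\varphi$ be the solution of $u''+(z-V)u=\varphi$ with $u(-L)=u'(-L)=0$. The Volterra operator $G$
has a continuous kernel that vanishes on the diagonal. Differentiating the equation for $Y$ shows that
$\partial_zY=-GY$. For real $z$ below the spectrum,
\begin{equation*}
  (z-H_{V,L})^{-1}=G-Y(\Gamma Y)^{-1}\Gamma G
\end{equation*}
is a negative operator with a continuous kernel. By Mercer's theorem its trace is the integral of the
kernel over the diagonal, to which $G$ does not contribute. Therefore,
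\begin{equation*}
  \sum_j\frac{1}{z-\mu_{j,L}}=-\tr\big[(\Gamma Y)^{-1}\Gamma GY\big]
  =\tr\big[(\Gamma Y)^{-1}\partial_z\Gamma Y\big]=\frac{F_{V,L}'(z)}{F_{V,L}(z)} .
\end{equation*}
The series converges absolutely, and the identity extends to all $z$ off the spectrum by analyticity.
Now insert $(z-\mu)^{-1}=-\int_\mu^\infty(\lambda-z)^{-2}\,d\lambda$ and subtract the same formula for
$V=0$.
\end{proof}

\section{Scattering matrices \texorpdfstring{$S_L(k)$ and $U(k)$}{}\label{scattering}}
From now on $z=k^2$ with $k\neq0$, and $\|\cdot\|$ is the operator norm of $2\times2$ matrices. For
$k>0$, every solution of $-u''+Vu=k^2u$ on $\R$ behaves like $\alpha_1e^{ikx}+\beta_2e^{-ikx}$ as
$x\to-\infty$ and like $\beta_1e^{ikx}+\alpha_2e^{-ikx}$ as $x\to\infty$, and these asymptotics may be
differentiated. The scattering matrix is defined, with the same convention as in \cite[App.~A]{OS}, by
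\begin{equation}\label{s_matrix}
  (\beta_1,\beta_2)^T=S(k)(\alpha_1,\alpha_2)^T .
\end{equation}

\subsection{Transfer matrix \texorpdfstring{$P_L(k)$}{}\label{tm}}
Split a solution into a right-moving and a left-moving part by writing $u=p+q$ and $u'=ik(p-q)$. The
Schr\"odinger equation becomes
\begin{equation}\label{system}
  \begin{pmatrix}p\\q\end{pmatrix}'
  =\Big[\begin{pmatrix}ik&0\\0&-ik\end{pmatrix}+\frac{V}{2ik}N\Big]\begin{pmatrix}p\\q\end{pmatrix},\qquad
  N\coloneqq\begin{pmatrix}1&1\\-1&-1\end{pmatrix}.
\end{equation}
Let $P_L(k)$ be $e^{2ikL}$ times the transfer matrix of \eqref{system} from $-L$ to $L$. With
$D(x)\coloneqq\diag(e^{2ikx},1)$ it is given by the Dyson series
\begin{equation}\label{dyson}
  P_L=\sum_{n=0}^\infty\ \int\limits_{-L<x_1<\dots<x_n<L}
  D(L-x_n)\,N\,D(x_n-x_{n-1})\cdots N\,D(x_1+L)\prod_{j=1}^n\frac{V(x_j)}{2ik}\,dx_j ,
\end{equation}
whose term $n=0$ is $D(2L)$. We name three of its entries and form two further matrices,
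\begin{equation*}
  P_L=\begin{pmatrix}*&e^{2ikL}\rho_{1,L}\\-e^{2ikL}\rho_{2,L}&a_L\end{pmatrix},\qquad
  M_L\coloneqq\begin{pmatrix}1&\rho_{1,L}\\\rho_{2,L}&1\end{pmatrix},\qquad
  S_L\coloneqq\frac{1}{a_L}M_L .
\end{equation*}
Both $a_L$ and $M_L$ are holomorphic in $k\neq0$. For $L=0$ we have $a_0=1$ and $M_0=\id$. The transfer
matrix has determinant one because the matrix in \eqref{system} has trace zero. If $a_L(k)\neq0$,
solving for $p(L)$ and $q(-L)$ therefore gives
\begin{equation}\label{in_out}
  \uout=e^{2ikL}S_L(k)\,\uin,\qquad
  \uin\coloneqq\begin{pmatrix}p(-L)\\q(L)\end{pmatrix},\quad
  \uout\coloneqq\begin{pmatrix}p(L)\\q(-L)\end{pmatrix}.
\end{equation}
All our bounds on $a_L$ and $S_L$ come from the following cut-off estimate.

\begin{lemma}\label{cutoff}
Let $L>0$, $0\leq R\leq L$, and $\im k\geq-1/L$. Then
\begin{equation*}
  |a_L(k)-a_R(k)|+|e^{2ikL}|\,\|M_L(k)-M_R(k)\|\leq2e^4\,e^{\|V\|_1/|k|}\,\frac{\tau(R)}{|k|} .
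\end{equation*}
\end{lemma}
\begin{proof}
We have $\|N\|=2$ and $\|D(x)\|\leq e^{2x/L}$ for $x\geq0$. The arguments of $D$ in \eqref{dyson} add up
to $2L$, so the integrand has norm at most $e^4\prod_j(|V(x_j)|/|k|)$. The configurations with all
$x_j\in[-R,R]$ sum up to $D(L-R)P_RD(L-R)$. In every other configuration at least one $x_j$ lies
outside $[-R,R]$. Hence,
\begin{equation*}
  \|P_L-D(L-R)P_RD(L-R)\|\leq e^4\sum_{n=1}^\infty\frac{n\,\tau(R)\|V\|_1^{n-1}}{n!\,|k|^n}
  =e^4\,e^{\|V\|_1/|k|}\,\frac{\tau(R)}{|k|}.
\end{equation*}
The entries $(2,2)$, $(1,2)$, $(2,1)$ of $D(L-R)P_RD(L-R)$ are $a_R$, $e^{2ikL}\rho_{1,R}$, and
$-e^{2ikL}\rho_{2,R}$.
\end{proof}

\begin{lemma}\label{consequences}
Let $\varepsilon>0$. There is a constant $C$, independent of $L$ and $k$, such that the following hold.
\begin{enumerate}
\item For $\im k\geq0$ and $|k|\geq\varepsilon$, the limit $a(k)\coloneqq\lim_{L\to\infty}a_L(k)$ exists,
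  is continuous in $k$, and
  \begin{equation*}
    |a_L(k)-a(k)|\leq C\,\frac{\tau(L)}{|k|},\qquad|a_L(k)-1|\leq\frac{C}{|k|}.
  \end{equation*}
  For $k>0$ we have $|a_L(k)|\geq1$, and $S_L(k)$ is unitary and converges to $S(k)$.
\item For $\im k\geq0$ and $|k|\geq\varepsilon$,
  \begin{equation*}
    \|e^{2ikL}M_L(k)\|\leq C\Big(e^{-L\im k}+\frac{\tau(L/2)}{|k|}\Big).
  \end{equation*}
\item As $L\to\infty$, we have $a_L(k_F+\zeta/L)\to a(k_F)$ and $S_L(k_F+\zeta/L)\to S(k_F)$, uniformly
  for $\zeta$ in bounded subsets of $\{\im\zeta\geq-1\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. By Lemma~\ref{cutoff}, $a_L$ is uniformly Cauchy with the stated rate. The case $R=0$ gives the bound
on $a_L-1$. For $k>0$ the matrices $M_L(k)$ converge as well, say to $M(k)$. Moreover, the current
$|p|^2-|q|^2=\im(\bar uu')/k$ does not depend on $x$. Taking $p(-L)=0$ and $q(-L)=1$ we find
$|a_L|^2=|q(L)|^2=1+|p(L)|^2\geq1$. In general we find $|\uout|=|\uin|$, so $S_L$ is unitary. Finally,
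$e^{ikL}\uin\to\alpha$ and $e^{-ikL}\uout\to\beta$, so that \eqref{in_out} turns into \eqref{s_matrix}.

2. Lemma~\ref{cutoff} for the pair of lengths $(0,L/2)$ shows that $e^{ikL}M_{L/2}$ is bounded. Thus
$\|e^{2ikL}M_{L/2}\|\leq Ce^{-L\im k}$. Now apply the lemma to the pair $(L/2,L)$.

3. Let $k=k_F+\zeta/L$ and fix $R$. Since $|e^{2ikL}|=e^{-2\im\zeta}$ is bounded away from zero,
$(a_L,M_L)(k)$ differs from $(a_R,M_R)(k)$ by $O(\tau(R))$. As $L\to\infty$ the latter tends to
$(a_R,M_R)(k_F)$ by continuity, and this differs from $(a,M)(k_F)$ by $O(\tau(R))$. Let $R\to\infty$
and recall that $|a(k_F)|\geq1$.
\end{proof}

The link with Section~\ref{pd} is the Jost--Pais formula (see Appendix~\ref{jp})
\begin{equation}\label{jost_pais}
  a_L(k)=\Delta^{(L)}(k^2),\qquad a(k)=\Delta(k^2),\qquad\im k>0 .
\end{equation}
Since $a_L$ and $a$ are continuous and non-zero at $k_F$, the corresponding spectral shift functions
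are bounded near $\nu$.

\subsection{Factorization of the characteristic function\label{factorization}}
We first note the standard properties of $U(k)$, cf.~\cite{KostrykinSchrader}. For $k=\kappa+is$ the
relation $AB^*=BA^*$ yields
\begin{equation*}
  (A\mp ikB)(A\mp ikB)^*=(A\pm sB)(A\pm sB)^*+\kappa^2BB^* .
\end{equation*}
By the rank condition this is positive definite if $\kappa\neq0$. Thus $A-ikB$ is invertible except at
finitely many points of the imaginary axis. For real $k\neq0$ both signs give the same matrix, which
means that
\begin{equation*}
  U(k)^{-1}=(A-ikB)^{-1}(A+ikB)
\end{equation*}
is unitary. Being rational in $k$ and bounded on the real axis, $U(k)^{-1}$ is bounded near infinity.
We put
\begin{equation*}
  W_L(k)\coloneqq e^{2ikL}\sigma_xU(k)^{-1}S_L(k),\qquad W_L^0(k)\coloneqq e^{2ikL}\sigma_xU(k)^{-1}.
\end{equation*}
Note that $W_L^0$ is the matrix $W_L$ for $V=0$.

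\begin{lemma}\label{factor}
Let $a_L(k)\neq0$ and let $A-ikB$ be invertible. Then
\begin{equation*}
  F_{V,L}(k^2)=c_L(k)\,a_L(k)\det(\id+W_L(k))
\end{equation*}
with a factor $c_L(k)\neq0$ that does not depend on $V$.
\end{lemma}
\begin{proof}
We have $(u(L),u(-L))^T=\uout+\sigma_x\uin$ and $(-u'(L),u'(-L))^T=-ik(\uout-\sigma_x\uin)$. By
\eqref{in_out}, every solution satisfies
\begin{equation*}
  \Gamma u=(A+ikB)\uout+(A-ikB)\sigma_x\uin=(A-ikB)\sigma_x(\id+W_L(k))\,\uin .
\end{equation*}
The map $(u,u')(-L)\mapsto(p,q)(-L)$ is invertible and independent of $V$. The map
$(p,q)(-L)\mapsto\uin$ is triangular with determinant $e^{-2ikL}a_L(k)$. Now take determinants.
\end{proof}

\section{Asymptotics of \texorpdfstring{$\cE_L(\nu)$}{the energy difference}\label{asymptotics}}
Fix $b>0$ so large that, for $k\in i[b,\infty)$, the matrix $A-ikB$ is invertible and
$|a_L(k)-1|\leq1/2$ for all $L$. We go from $k_F$ to $ib$ along a straight line and continue along the
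imaginary axis,
\begin{equation*}
  k(s)\coloneqq\begin{cases}k_F+\omega s&\text{for }0\leq s\leq b,\\ is&\text{for }s\geq b,\end{cases}
  \qquad\omega\coloneqq i-\frac{k_F}{b}.
\end{equation*}
Thus $\im k(s)=s$. As $\cC^+$ we take the curve $k(s)^2$, $0\leq s\leq b$.

On the whole path $1/|k(s)|\leq C/(1+s)$, and $U^{-1}$ is bounded. The continuous function $a$ is
bounded away from zero there. Indeed, $|a|\geq1$ at $s=0$ and $|a|\geq1/2$ for $s\geq b$, while for
$0<s<b$ we have $a=\Delta(k^2)\neq0$ because $k^2$ is not real. By Lemma~\ref{consequences}.1, $a_L$
is then bounded away from zero as well, uniformly for large $L$.

\subsection{Behaviour of \texorpdfstring{$W_L(k)$}{W} on the contour\label{behaviour}}

\begin{lemma}\label{contraction}
Let $V\in L^1(\R)$. The following hold for $W_L$, and in particular for $W_L^0$.
\begin{enumerate}
\item There is a constant $C$ such that for all large $L$ and all $s\geq0$
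  \begin{equation*}
    \|W_L(k(s))\|\leq C\Big(e^{-Ls}+\frac{\tau(L/2)}{1+s}\Big).
  \end{equation*}
\item For every $T>0$ and all sufficiently large $L$ we have $\|W_L(k(t/L))\|\leq e^{-t}$ for
  $0\leq t\leq T$.
\end{enumerate}
Consequently, for large $L$ we have $\|W_L(k(s))\|<1$ for all $s>0$.
\end{lemma}
\begin{proof}
1. This is Lemma~\ref{consequences}.2 combined with the bounds on $U^{-1}$ and $1/a_L$.

2. Let $Q_L(\zeta)$ be the value of $\sigma_xU^{-1}S_L$ at $k_F+\zeta/L$. By
Lemma~\ref{consequences}.3, on a neighbourhood of the segment $\{\omega t\mid0\leq t\leq T\}$ these
functions are holomorphic for large $L$ and converge uniformly to a constant. Hence their derivatives
tend to zero uniformly on the segment. Since $Q_L(0)$ is unitary, we get
$\|Q_L(\omega t)\|\leq1+t\leq e^t$ for large $L$. It remains to multiply by $|e^{2ikL}|=e^{-2t}$.

For the last claim choose $T$ with $Ce^{-T}\leq1/4$, and then $L$ so large that part~2 applies and
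$C\tau(L/2)\leq1/4$.
\end{proof}

For $s>0$ we may thus define $\ln(\id+W_L)$ by its power series, which gives
\begin{equation}\label{log_bound}
  |\tr\ln(\id+W_L)|\leq-2\ln(1-\|W_L\|).
\end{equation}
Let $\ln a_L$ and $\ln a$ be the logarithms that are continuous along the path and vanish as
$s\to\infty$. For a function $\varphi$ on the path we abbreviate
\begin{equation*}
  I[\varphi]\coloneqq-\frac1\pi\im\int_0^b2k(s)f'(k(s)^2)\,\varphi(k(s))\,\omega\,ds .
\end{equation*}

\begin{proposition}\label{representation}
Let $V\in L^1(\R)$. For large $L$,
\begin{equation*}
  \cE^{\text{Fumi}}(\nu)=I[\ln a],\qquad\cE_L^{\text{Fumi}}(\nu)=I[\ln a_L],\qquad
  \cE_L^{\text{FSE}}(\nu)=I[\tr\ln(\id+W_L)]-I[\tr\ln(\id+W_L^0)].
\end{equation*}
\end{proposition}
\begin{proof}
By \eqref{jost_pais} and the choice of $b$, neither $\Delta$ nor $\Delta^{(L)}$ has a zero in
$(-\infty,-b^2]$. Hence Lemma~\ref{contour} applies to their logarithms and gives the first two
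formulae.

By Lemmas~\ref{factor} and~\ref{contraction}, neither $F_{V,L}$ nor $F_{0,L}$ vanishes at $k(s)^2$ for
$s>0$. In particular, the spectra of $H_{V,L}$ and $H_L$ lie above $-b^2$. By the same lemmas,
\begin{equation*}
  h\coloneqq\ln a_L+\tr\ln(\id+W_L)-\tr\ln(\id+W_L^0)
\end{equation*}
is a continuous logarithm of $F_{V,L}/F_{0,L}$ along the path and tends to zero as $s\to\infty$. Each of
its three terms is integrable at $s=0$, see \eqref{log_bound} and Lemma~\ref{contraction}.2.
Lemmas~\ref{characteristic} and~\ref{contour} show that
$\int_{-\infty}^\nu f'(\lambda)\xi_L(\lambda)\,d\lambda=I[h]$. Now compare \eqref{summation} with
\eqref{decomposition}.
\end{proof}

\subsection{Fumi term\label{fumi}}

\begin{proof}[Proof of Theorem~\ref{thm_fumi}]
By Lemma~\ref{consequences}.1 we have $|a_L/a-1|\leq C\tau(L)/(1+s)$ along the path. For large $L$, the
difference $\ln a_L-\ln a$ is therefore the principal logarithm of $a_L/a$, and it is $O(\tau(L))$
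uniformly in $s$. Proposition~\ref{representation} gives the claim.
\end{proof}

\subsection{Finite size energy\label{fse}}

\begin{proof}[Proof of Theorem~\ref{thm_fse}]
We substitute $s=t/L$ and obtain
\begin{equation}\label{rescaled}
  L\,I[\tr\ln(\id+W_L)]=-\frac1\pi\im\int_0^{bL}2kf'(k^2)\tr\ln(\id+W_L(k))\,\omega\,dt,\qquad
  k=k_F+\frac{\omega t}{L}.
\end{equation}
The factor $2kf'(k^2)$ is bounded. For fixed $t>0$ it tends to $2k_Ff'(\nu)$, and by
Lemma~\ref{consequences}.3
\begin{equation*}
  W_L(k)\to e^{2i\omega t}W,\qquad W\coloneqq e^{i\pi\eta}\sigma_xU(k_F)^*S(k_F).
\end{equation*}
Note that $W$ is unitary.

Fix a large $T$. On $(0,T]$ the integrand is eventually dominated by the integrable function
$-C\ln(1-e^{-t})$, see \eqref{log_bound} and Lemma~\ref{contraction}.2. On $[T,bL]$ we have
$\|W_L\|\leq1/2$ for large $L$ by Lemma~\ref{contraction}.1, and hence
$|\tr\ln(\id+W_L)|\leq4\|W_L\|$. So this part of the integral is at most
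\begin{equation*}
  C\int_T^{bL}\big(e^{-t}+\tau(L/2)\big)\,dt\leq C\big(e^{-T}+bL\,\tau(L/2)\big)
\end{equation*}
with $C$ independent of $T$. Here, and only here, we use the decay condition $L\tau(L/2)\to0$. Letting
first $L\to\infty$ and then $T\to\infty$ we see that \eqref{rescaled} converges to
\begin{equation}\label{limit}
  -\frac{2k_Ff'(\nu)}{\pi}\im\int_0^\infty\tr\ln(\id+e^{2i\omega t}W)\,\omega\,dt
  =-\frac{k_Ff'(\nu)}{\pi}\sum_{n=1}^\infty\frac{(-1)^{n-1}}{n^2}\re\tr W^n .
\end{equation}
For the equality we integrated the power series term by term, which is allowed since
$|e^{2in\omega t}|=e^{-2nt}$, and used $\int_0^\infty e^{2in\omega t}\omega\,dt=i/(2n)$.

Let $e^{i\theta_1}$ and $e^{i\theta_2}$, $|\theta_j|\leq\pi$, be the eigenvalues of $W$. Then $\re W$ has
the eigenvalues $\cos\theta_j$, and $\theta_j^2=\arccos^2(\cos\theta_j)$. The Fourier series
\begin{equation*}
  \sum_{n=1}^\infty\frac{(-1)^{n-1}}{n^2}\cos(n\theta)=\frac{\pi^2}{12}-\frac{\theta^2}{4},\qquad
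  |\theta|\leq\pi,
\end{equation*}
shows that \eqref{limit} equals
\begin{equation*}
  \frac{\sqrt\nu}{4\pi}f'(\nu)\Big(\tr\arccos^2(\re W)-\frac{2\pi^2}{3}\Big).
\end{equation*}
The same formula holds for $W_L^0$, with $S(k_F)$ replaced by $\id$. By
Proposition~\ref{representation}, the difference of the two limits is the limit of
$L\cE_L^{\text{FSE}}(\nu)$, and it equals $\cE^{\text{FSE}}(\nu)$.
\end{proof}

\appendix
\section{Jost--Pais formula\label{jp}}
Formula \eqref{jost_pais} goes back to~\cite{JostPais}. For the whole line see
\cite[Prop.~5.7]{Simon} and \cite[Sec.~4]{GesztesyMakarov}. In our setting it can be checked by
comparing two series.

Write $N=vw^T$ with $v=(1,-1)^T$ and $w=(1,1)^T$, and let $e_2=(0,1)^T$. Then $e_2^TD(x)v=-1$,
$w^TD(x)v=e^{2ikx}-1$, and $w^TD(x)e_2=1$. Thus the entry $(2,2)$ of \eqref{dyson} is
\begin{equation*}
  a_L(k)=1+\sum_{n=1}^\infty\ \int\limits_{-L<x_1<\dots<x_n<L}\
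  \prod_{j=1}^{n-1}\big(1-e^{2ik(x_{j+1}-x_j)}\big)\prod_{j=1}^n\frac{V(x_j)}{-2ik}\,dx_j .
\end{equation*}
The first product equals $\det(e^{ik|x_j-x_l|})_{j,l=1}^n$. Indeed, subtracting $e^{ik(x_{j+1}-x_j)}$
times row $j+1$ from row $j$, for $j=1,\dots,n-1$, makes this matrix triangular. Since $(k^2-H)^{-1}$
has the kernel $e^{ik|x-y|}/(2ik)$ for $\im k>0$, the series is Fredholm's expansion of
$\Delta^{(L)}(k^2)$. As $L\to\infty$ it tends to that of $\Delta(k^2)$ by dominated convergence.

\end{document}
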